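\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\EA}{E(\mathcal A)}
\newcommand{\EB}{E(\mathcal B)}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}
\title[Sequential isomorphisms]{A short proof of Moln\'ar's theorem on
sequential isomorphisms of von Neumann algebra effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L60, 47B49}

\begin{abstract}
Moln\'ar proved that, away from the commutative direct summands, a
sequential isomorphism between the sets of effects of two von Neumann
algebras is the direct sum of a *-isomorphism and a *-antiisomorphism.
We give a short proof of the full theorem. Linearity is derived from
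the spectral theorem, the polar decomposition and an elementary
factorization lemma, by one argument valid for algebras of all types.
No theorem of Gleason or Dye type is used.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Result}

In quantum theory a yes-no measurement, possibly unsharp, is
represented by an effect, that is, by an operator $A$ with
$0\leq A\leq I$. We write $\EA$ for the set of effects belonging to a
von Neumann algebra $\A$. To model two measurements carried out one
after the other, Gudder and Nagy \cite{GudNag01} studied the
sequential product
\[
A\circ B=A^{1/2}BA^{1/2} \qquad (A,B\in \EA).
\]
Given a second von Neumann algebra $\B$, by a sequential isomorphism we
mean a bijection $\phi:\EA\to\EB$ such that
$\phi(A\circ B)=\phi(A)\circ\phi(B)$ for all $A,B\in\EA$. Neither
additivity nor continuity is assumed.

Examples are provided by the *-isomorphisms and the
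*-antiisomorphisms (the linear, adjoint preserving bijections which
preserve, respectively reverse, products) and by their direct sums.
For the algebra of all operators on a Hilbert space of dimension at
least three, Gudder and Greechie \cite{GudGre02} deduced from
\cite{Mol00} that there are no other sequential automorphisms. The
two-dimensional case was added in \cite{Mol02}. The general problem was
solved by Moln\'ar \cite[Theorem 1]{Mol03}, whose result is the
following.

\begin{theorem}\label{T:main}
For every sequential isomorphism $\phi:\EA\to\EB$ between the sets of
effects of von Neumann algebras $\A$ and $\B$, one can write
\[
\A=\A_1\oplus\A_2\oplus\A_3, \qquad \B=\B_1\oplus\B_2\oplus\B_3
\]
as direct sums of von Neumann algebras, possibly zero, so that
\begin{itemize}
\item[(i)] $\A_1$ and $\B_1$ are commutative, while neither
$\A_2\oplus\A_3$ nor $\B_2\oplus\B_3$ has a nonzero commutative direct
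summand;
\item[(ii)] on $\EA$ we have $\phi=\phi_1\oplus\Phi_2\oplus\Phi_3$
with a multiplicative bijection $\phi_1:E(\A_1)\to E(\B_1)$, a
*-isomorphism $\Phi_2:\A_2\to\B_2$ and a *-antiisomorphism
$\Phi_3:\A_3\to\B_3$.
\end{itemize}
Suppose in addition that $\phi(\lambda I)=\lambda I$ for some
$0<\lambda<1$, or that $\A$ has no nonzero commutative direct summand.
Then the whole of $\phi$ extends to a map from $\A$ onto $\B$ which is
the direct sum of a *-isomorphism and a *-antiisomorphism.
\end{theorem}

The map $t\mapsto t^2$ on $E(\mathbb C)=[0,1]$ shows that $\phi_1$ need
not have a linear extension. A factor has no nontrivial direct
decomposition, so the theorem contains the next statement, also from
\cite{Mol03}.

\begin{corollary}
A sequential isomorphism between the sets of effects of two factors
different from $\mathbb CI$ is the restriction of a *-isomorphism or of
a *-antiisomorphism.
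\end{corollary}

The difficulty in Theorem~\ref{T:main} is the additivity of $\phi$. In
\cite{Mol03} it is proved type by type. The commutative case is
treated by taking logarithms, the finite type I case by means of
abelian projections and the center-valued trace, and the remaining
cases by the solution of the Mackey--Gleason problem due to Bunce and
Wright \cite{BunWri92}. Later work on order isomorphisms offers other
routes to additivity, again through substantial theorems. Mori
\cite{Mor19} showed that, in the absence of commutative direct
summands, an order isomorphism $\EA\to\EB$ fixing $\half I$ has a
linear extension. His proof uses Dye's theorem on projection lattices
and a separate analysis of type I$_2$ (see \cite{ElK26} for
$AW^*$-algebras). The linearity of homogeneous order isomorphisms
between positive definite cones follows from the description of
Thompson isometries by Hatori and Moln\'ar \cite{HatMol14}.

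Our proof uses none of these results. It rests on the observation that
any two effects $A,B$ whose sum $S$ is an effect can be written as
\begin{equation}\label{E:key}
A=S\circ C, \qquad B=S\circ(I-C)
\end{equation}
with a single effect $C$. This is a relative of the familiar identity
$A+B=A^{1/2}(I+A^{-1/2}BA^{-1/2})A^{1/2}$ for positive invertible
operators. It reduces additivity to the equality
$\phi(I-C)=I-\phi(C)$, which involves only one operator and is
therefore within reach of the spectral theorem. We also dispense with
systems of matrix units, with the Gudder--Nagy characterization of
commuting effects and with Kadison's theorem on linear order
isomorphisms, all of which are needed in \cite{Mol03}.

Several ingredients are borrowed. Lemma~\ref{L:factor} is a form of
Douglas' factorization lemma \cite{Dou66}. Its link with the sequential
product of Hilbert space effects is known from \cite{GudGre02,Mol02}.
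The computation giving \eqref{E:split}, the approximation by step
functions and the passage from an additive map to a linear one have
counterparts in \cite{Mol03}. The projection $Q$ in
Proposition~\ref{P:half} is a local version of one used there, which
Moln\'ar attributes to Hakeda \cite{Hak86}.

\section{Proof}

A Jordan *-isomorphism is a linear, adjoint preserving bijection
$\Phi:\A\to\B$ with $\Phi(XY+YX)=\Phi(X)\Phi(Y)+\Phi(Y)\Phi(X)$ for all
$X,Y\in\A$. Apart from the basic facts on von Neumann algebras, we
quote only the following classical result on linear maps, due to
Kadison (\cite[Theorem 10]{Kad51}, see also
\cite[Exercise 10.5.26]{KadRin86}). As in \cite{Mol03}, it enters at
the very last step.

\begin{quote}
\emph{If $\Phi:\A\to\B$ is a Jordan *-isomorphism of von Neumann
algebras, then there are direct decompositions $\A=\A'\oplus\A''$ and
$\B=\B'\oplus\B''$ such that $\Phi$ restricts to a *-isomorphism of
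$\A'$ onto $\B'$ and to a *-antiisomorphism of $\A''$ onto $\B''$.}
\end{quote}

We call a projection $Z\in\A$ \emph{hereditarily central} if all its
subprojections in $\A$ are central. This happens exactly when $Z$ is
central and $\A Z$ is commutative, because $\A Z$ is the closed linear
span of its projections.

We start by expressing the order in terms of the sequential product.

\begin{lemma}\label{L:factor}
For $A,S\in\EA$ we have $A\leq S$ if and only if $A=S\circ C$ for some
$C\in\EA$.
\end{lemma}

\begin{proof}
Clearly $S\circ C\leq S\circ I=S$. Conversely, let $A\leq S$ and put
$S_n=S+\frac1n I$. Then $C_n=S_n^{-1/2}AS_n^{-1/2}$ lies in $\EA$ and
$A=S_n^{1/2}C_nS_n^{1/2}$. As $S_n^{1/2}\to S^{1/2}$ in norm, we get
$S\circ C_n\to A$. The set $\EA$ is compact in the weak operator
topology, and any cluster point $C$ of $(C_n)$ satisfies $S\circ C=A$.
\end{proof}

The plan is to show that a sequential isomorphism is linear as soon as
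it fixes one scalar strictly between $0$ and $1$, and then that it
fixes $\half I$ when there is no commutative direct summand. From now
on $\phi:\EA\to\EB$ is a sequential isomorphism. Note that so is
$\phi^{-1}$.

\begin{lemma}\label{L:basic}
The map $\phi$ preserves the order and the projections in both
directions, and $\phi(0)=0$, $\phi(I)=I$, $\phi(A^2)=\phi(A)^2$ for
$A\in\EA$. If $P_1,\dots,P_n\in\A$ are mutually orthogonal projections
with sum $I$, then $\sum_k\phi(P_k)=I$ and
\begin{equation}\label{E:split}
\phi(A)=\sum_{k=1}^n\phi(A\circ P_k) \qquad (A\in\EA).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:factor}, $\phi$ is an order isomorphism, so it fixes
$0$ and $I$. Since $A\circ A=A^2$, it preserves squares, and hence
projections in both directions. Projections $P,Q$ are orthogonal if
and only if $P\circ Q=0$, so this relation is preserved in both
directions too. Thus $R=I-\sum_k\phi(P_k)$ is a projection, and
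$\phi^{-1}(R)$ is orthogonal to every $P_k$. This forces $R=0$.
Finally, the sequential product is additive in its second variable,
whence
\[
\phi(A)=\phi(A)\circ I=\sum_k\phi(A)\circ\phi(P_k)
=\sum_k\phi(A\circ P_k). \qedhere
\]
\end{proof}

The next proposition is the main step. It applies to all von Neumann
algebras, including those of type I$_1$ and I$_2$.

\begin{proposition}\label{P:linear}
If $\phi(\lambda I)=\lambda I$ for some $0<\lambda<1$, then $\phi$
extends to a Jordan *-isomorphism of $\A$ onto $\B$.
\end{proposition}

\begin{proof}
The set of those $t\in[0,1]$ for which $\phi(tI)=tI$ is closed under
products and, by uniqueness of positive square roots, under square
roots. So it contains $0$, $1$ and the numbers $\lambda^{k/2^m}$
$(k,m\in\mathbb N)$, which are dense in $[0,1]$. As $\phi$ is monotone,
this set is all of $[0,1]$. From $tA=(tI)\circ A$ we obtain
\begin{equation}\label{E:hom}
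\phi(tA)=t\phi(A) \qquad (t\in[0,1],\ A\in\EA).
\end{equation}

Next let $C\in\EA$ and $n\in\mathbb N$. Let $P_1,\dots,P_n$ be the
spectral projections of $C$ for the intervals
$[0,\frac1n],(\frac1n,\frac2n],\dots,(\frac{n-1}n,1]$. Then
\[
\tfrac{k-1}{n}P_k\leq C\circ P_k\leq\tfrac kn P_k, \qquad
\tfrac{n-k}{n}P_k\leq (I-C)\circ P_k\leq\tfrac{n-k+1}{n}P_k.
\]
Apply $\phi$ to these inequalities, use \eqref{E:hom}, and add them
all up. By Lemma~\ref{L:basic} the result is
\[
\bigl(1-\tfrac1n\bigr)I\leq\phi(C)+\phi(I-C)
\leq\bigl(1+\tfrac1n\bigr)I.
\]
Since $n$ is arbitrary, $\phi(I-C)=I-\phi(C)$.

Now suppose that $A$, $B$ and $S=A+B$ belong to $\EA$.
Lemma~\ref{L:factor} gives $C\in\EA$ with $A=S\circ C$, and then
$B=S-S\circ C=S\circ(I-C)$, as announced in \eqref{E:key}. Therefore
\begin{equation}\label{E:add}
\phi(A)+\phi(B)=\phi(S)\circ\phi(C)+\phi(S)\circ(I-\phi(C))=\phi(A+B).
\end{equation}

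The rest is routine. For positive $A\in\A$ put $\Phi(A)=r\phi(A/r)$,
where $r>\|A\|$. By \eqref{E:hom} the choice of $r$ is immaterial, and
$\Phi$ is a positively homogeneous extension of $\phi$. It is additive
by \eqref{E:add}, and $\Phi(A^2)=\Phi(A)^2$ by Lemma~\ref{L:basic}.
Setting $\Phi(A-B)=\Phi(A)-\Phi(B)$ for positive $A,B$, which is
unambiguous by additivity, and then complexifying, we get a linear,
adjoint preserving map $\Phi:\A\to\B$. The same construction applies
to $\phi^{-1}$ and yields the inverse of $\Phi$, because the effects
span both algebras. Expanding $\Phi((X+Y)^2)=\Phi(X+Y)^2$ gives the
Jordan identity for positive $X,Y$, and by bilinearity it holds for
all $X,Y\in\A$.
\end{proof}

Noncommutativity is needed only to produce a fixed scalar.

\begin{proposition}\label{P:half}
If $\A$ has no nonzero commutative direct summand, then
$\phi(\half I)=\half I$.
\end{proposition}

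\begin{proof}
Assume that the self-adjoint operator $D=\phi(\half I)-\half I$ is not
zero. Then it has a spectral projection $G\neq0$ such that, for some
$\epsilon>0$ and one choice of the sign, $\pm GDG\geq\epsilon G$.

By hypothesis the nonzero projection $\phi^{-1}(G)$ is not
hereditarily central, so it has a noncentral subprojection $F$. Thus
$(I-F)XF\neq0$ for some $X\in\A$. Let $V\in\A$ be the partial isometry
in the polar decomposition of this operator and let $P=V^*V$. Then
$0\neq P\leq F$ and $FV=0$, so $PV=0$. The operator $U=(P+V)/\sqrt2$
satisfies $U^*U=P$ and $PU=P/\sqrt2$. Hence $Q=UU^*$ is a projection
with $PQP=\half P$, that is,
\[
P\circ Q=P\circ(I-Q)=P\circ(\half I).
\]
Formula \eqref{E:split} for the projections $Q$, $I-Q$ now gives
\[
\phi(P)=2\phi\bigl(P\circ(\half I)\bigr)=2\phi(P)\phi(\half I)\phi(P),
\]
or equivalently $\phi(P)D\phi(P)=0$. But $\phi(P)$ is a nonzero
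subprojection of $G$, so $\pm\phi(P)D\phi(P)\geq\epsilon\phi(P)$. This
is a contradiction.
\end{proof}

It remains to split off the commutative summands.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The last assertion follows at once from Propositions~\ref{P:linear}
and \ref{P:half} and Kadison's theorem.

For the general case, observe that projections $P,Q$ commute if and
only if $Q\circ P\leq P$. Necessity is clear. Conversely, $QPQ\leq P$
implies $(I-P)QPQ(I-P)=0$, so $PQ(I-P)=0$ and $PQ=PQP$ is
self-adjoint. Since a projection is central precisely when it commutes
with all projections, Lemma~\ref{L:basic} shows that $\phi$ preserves
the central projections, and hence the hereditarily central ones, in
both directions.

Let $Z$ be the supremum of the hereditarily central projections of
$\A$. Each of them annihilates every commutator $XY-YX$, so the
central projection $Z$ does too. Thus $Z$ is the largest hereditarily
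central projection of $\A$, and consequently $W=\phi(Z)$ is the
largest one of $\B$. So $\A_1=\A Z$ and $\B_1=\B W$ are commutative,
while $\A_0=\A(I-Z)$ and $\B_0=\B(I-W)$ have no nonzero commutative
direct summands.

The sets $E(\A_1)$ and $E(\A_0)$ consist of the effects below $Z$ and
$I-Z$, respectively, and similarly in $\B$. By Lemma~\ref{L:basic} we
have $\phi(I-Z)=I-W$, so $\phi$ restricts to sequential isomorphisms
$\phi_j:E(\A_j)\to E(\B_j)$ $(j=0,1)$. By \eqref{E:split},
\[
\phi(A)=\phi_1(AZ)+\phi_0(A(I-Z)) \qquad (A\in\EA).
\]
In a commutative algebra $A\circ B=AB$, so $\phi_1$ is multiplicative.
The last assertion of the theorem, applied to $\phi_0$, provides
decompositions $\A_0=\A_2\oplus\A_3$ and $\B_0=\B_2\oplus\B_3$
together with the required maps $\Phi_2$ and $\Phi_3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BunWri92}
L.J. Bunce and J.D.M. Wright,
\emph{The Mackey-Gleason problem,}
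Bull. Amer. Math. Soc. \textbf{26} (1992), 288--293.

\bibitem{Dou66}
R.G. Douglas,
\emph{On majorization, factorization, and range inclusion of operators
on Hilbert space,}
Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem{ElK26}
Y. El Khatiri,
\emph{Order isomorphisms in $C^*$-algebras,}
preprint, 2026, arXiv:2601.14873.

\bibitem{GudGre02}
S. Gudder and R. Greechie,
\emph{Sequential products on effect algebras,}
Rep. Math. Phys. \textbf{49} (2002), 87--111.

\bibitem{GudNag01}
S. Gudder and G. Nagy,
\emph{Sequential quantum measurements,}
J. Math. Phys. \textbf{42} (2001), 5212--5222.

\bibitem{Hak86}
J. Hakeda,
\emph{Additivity of Jordan *-maps on $AW^*$-algebras,}
Proc. Amer. Math. Soc. \textbf{96} (1986), 413--420.

\bibitem{HatMol14}
O. Hatori and L. Moln\'ar,
\emph{Isometries of the unitary groups and Thompson isometries of the
spaces of invertible positive elements in $C^*$-algebras,}
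J. Math. Anal. Appl. \textbf{409} (2014), 158--167.

\bibitem{Kad51}
R.V. Kadison,
\emph{Isometries of operator algebras,}
Ann. of Math. \textbf{54} (1951), 325--338.

\bibitem{KadRin86}
R.V. Kadison and J.R. Ringrose,
\emph{Fundamentals of the Theory of Operator Algebras, Vol. II,}
Academic Press, 1986.

\bibitem{Mol00}
L. Moln\'ar,
\emph{On some automorphisms of the set of effects on Hilbert space,}
Lett. Math. Phys. \textbf{51} (2000), 37--45.

\bibitem{Mol02}
L. Moln\'ar,
\emph{Preservers on Hilbert space effects,}
Linear Algebra Appl. \textbf{370} (2003), 287--300; see also
arXiv:math/0212079.

\bibitem{Mol03}
L. Moln\'ar,
\emph{Sequential isomorphisms between the sets of von Neumann algebra
effects,}
2003, arXiv:math/0309257.

\bibitem{Mor19}
M. Mori,
\emph{Order isomorphisms of operator intervals in von Neumann
algebras,}
Integral Equations Operator Theory \textbf{91} (2019);
arXiv:1811.01647.

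\end{thebibliography}

\end{document}
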